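# On Discretizing Continuous Constraint Satisfaction Problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** A continuous constraint satisfaction problem (CCSP) is a constraint satisfaction problem over the real numbers. Miltzow and Schmiermann showed that linear constraints become $\exists\mathbb R$-complete once one convex and one concave binary inequality are added. They left open what happens with only one of the two kinds, and with constraints of higher arity.

We classify smooth polynomial constraints of arbitrary arity in the presence of linear constraints, with no assumption that the curvature is nonzero. If the constraints curve in both directions, they yield an $\exists\mathbb R$-complete problem. Otherwise the problem can be discretized: every satisfiable instance has a witness that is a straight-line program of polynomial size, so the problem lies in $\mathrm{NP}^{\mathrm{PosSLP}}$. The same upper bound holds for exact convex and reverse convex polynomial programming of any fixed degree, with any number of variables and constraints.

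The upper bounds come from one theorem about polynomial maps whose norm is comparable to a convex function. Such a map is almost weighted homogeneous at most scales. An approximate Euler vector field can then be found by linear algebra, and its flow takes the place of Newton's method.

## 1 Introduction

Suppose we want to pack curved pieces into a box, using translations only. Two convex pieces avoid each other when the difference of their positions lies outside a convex set. So the nonlinear constraints all bend the same way. Packing becomes $\exists\mathbb R$-complete when constraints bending both ways can be built, for instance by allowing rotations [1]. Miltzow and Schmiermann [9] showed that this is a general phenomenon: any convex inequality together with any concave one suffices.

Their aim was a full classification of continuous constraints, but their theorems give only its hard side. The other side needs upper bounds, and the obstacle is visible in simple examples. Solutions can have exponential algebraic degree, rational solutions can need exponentially many bits, and Newton's method can converge only linearly.

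We supply this other side for smooth polynomial constraints. When the curvature has only one sign, a solution has a short discrete description, however degenerate the instance is.

### 1.1 Constraint Satisfaction Problems

A *language* $\Gamma$ is a finite set of relations on $\mathbb R$. An instance of $\mathrm{CSP}(\Gamma)$ is a conjunction of relations from $\Gamma$, applied to variables. We ask whether it has a real solution.

For piecewise linear languages containing addition, the problem is in P or NP-complete [5, 6]. Bodirsky, Jonsson and von Oertzen [5] also showed that a semialgebraic expansion of linear programming is NP-hard unless its relations are essentially convex. These results do not separate the nonlinear cases from $\exists\mathbb R$.

### 1.2 Existential Theory of the Reals

The class $\exists\mathbb R$ consists of the problems that reduce in polynomial time to the solvability of polynomial equations and inequalities over $\mathbb R$. It contains NP, and it was recently placed in the counting hierarchy [8, 10].

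A *straight-line program*, or *program*, starts from $0$, $1$ and its inputs and applies the operations $+,-,\times,\div$, never dividing by zero. Its size is the number of operations. A program of size $O(\log e)$ computes $2^{\pm e}$, so short programs can describe numbers with exponentially many digits.

PosSLP is the problem of deciding whether a program without inputs computes a positive number. Allender, Bürgisser, Kjeldgaard-Pedersen and Miltersen [2] showed that $\mathrm P^{\mathrm{PosSLP}}$ is polynomial time on a real machine with binary input. This remains true if the machine has finitely many real algebraic constants. We have
$$\mathrm{NP}\subseteq \mathrm{NP}^{\mathrm{PosSLP}}\subseteq\exists\mathbb R .$$
The middle class has discrete witnesses, checked by exact arithmetic. The last class has real witnesses. Cardinal conjectured that the two are equal [13]. This is open.

### 1.3 Results

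**Definition (Smooth constraint).** A *smooth constraint* is a pair $(p,U)$, where $p$ is a polynomial in $k$ variables with rational coefficients, $U\subseteq\mathbb R^k$ is open, and $\nabla p\ne0$ at every zero of $p$ in $U$. It stands for the inequality $p\ge0$.

**Definition (Convex and concave directions).** Let $a\in U$ be a zero of $p$, and let $\nabla p(a)\cdot h=0$. We call $h$ a *convex direction* if $h^{\mathsf T}\nabla^2p(a)h<0$, and a *concave direction* if $h^{\mathsf T}\nabla^2p(a)h>0$.

For $k=2$ these are the two curvature conditions of [9]. An equation is represented by the two constraints $p\ge 0$ and $-p\ge0$.

**Definition (Language over $\mathcal P$).** Let $\mathcal P$ be a set of smooth constraints. A *language over $\mathcal P$* is a finite set of relations of the following two kinds.

- *Curved relations* $\{x\in Q: p(x)\ge0\}$, where $(p,U)\in\mathcal P$ and $Q\subseteq U$ is a compact box with rational corners.
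- *Linear relations*: finite unions of closed polyhedra with real algebraic coefficients.

Examples of linear relations are $x+y=z$, $x\ge0$, $x=1$ and $x\in\{0,1\}$.

**Theorem 1.** *Let $\mathcal P$ be a set of smooth constraints of arbitrary arities.*

*(a) If $\mathcal P$ has no convex direction, or has no concave direction, then $\mathrm{CSP}(\Gamma)\in\mathrm{NP}^{\mathrm{PosSLP}}$ for every language $\Gamma$ over $\mathcal P$.*

*(b) If $\mathcal P$ has both, then $\mathrm{CSP}(\Gamma)$ is $\exists\mathbb R$-complete for some language $\Gamma$ over $\mathcal P$.*

For example, $z\ge x^4+y^6$ and $z\le (x^2+y^2)^2$ each fall under (a), while the single constraint $z\ge xy$ falls under (b). If Cardinal's conjecture is false, then the sign of the curvature is exactly the border of $\exists\mathbb R$-hardness.

Part (b) is a short consequence of [9]. The new content is part (a). Its proof also handles constraints that are part of the input and have unbounded arity.

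**Theorem 2.** *Fix $d$. Let $p_1,\dots,p_m\in\mathbb Q[x_1,\dots,x_n]$ have degree at most $d$, and suppose that they are all concave or all convex on $\mathbb R^n$.*

*(a) Under this promise, satisfiability of a formula built from the inequalities $p_i\ge0$ with $\wedge$ and $\vee$ is in $\mathrm{NP}^{\mathrm{PosSLP}}$.*

*(b) If the system $p_1>0,\dots,p_m>0$ has a solution, then it has a rational solution that is computed by a program of polynomial size.*

The concave case is convex polynomial programming, with binary variables allowed. The convex case is reverse convex programming. It includes packing $\ell_4$-balls into a box of any dimension, and finding a point of a polytope that lies in none of a given list of open ellipsoids.

Both upper bounds rest on the following statement. Here and below, $\|\cdot\|$ is the maximum norm.

**Theorem 3.** *Fix $d$, and let $\kappa,T\ge2$. Let $P\colon\mathbb R^n\to\mathbb R^m$ be a polynomial map of degree at most $d$, with real coefficients of absolute value at most $2^T$. Let $x^*\in[-2,2]^n$ satisfy $\|P(x^*)\|\le\kappa$. Suppose that there is a convex function $\Psi$ with*
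$$\Psi(x)\le 1+\|P(x)\|\le\kappa\,\Psi(x)\qquad\text{for all }x\in x^*+[-3,3]^n .$$
*Then there is a program of size polynomial in $n$, $m$, $\log\kappa$ and $\log T$ that computes, from the coefficients of $P$, a point $x$ with $\|P(x)-P(x^*)\|\le1/\kappa$.*

The program may depend on $P$ and $x^*$, since it will be guessed. What matters is that its size depends on $\log T$ and not on $T$. In our applications $T$ is exponential.

### 1.4 Discussion

**Concave Constraints.** Miltzow and Schmiermann asked whether concave constraints alone are $\exists\mathbb R$-complete, and suggested that they may define a class of their own. For smooth polynomial constraints of every arity, Theorem 1 places this class inside $\mathrm{NP}^{\mathrm{PosSLP}}$. It equals $\exists\mathbb R$ only if every problem in $\exists\mathbb R$ can be discretized.

**Convex Constraints.** Slot, Steurer and Wiedmer [15] minimize a convex polynomial over a polyhedron approximately, in polynomial time. Exact feasibility with nonlinear constraints is different, because solutions can be irrational or exponentially long [4]. Tarasov and Vyalyi [17] showed that exact semidefinite feasibility is PosSLP-hard. Pataki and Touzov [11] asked how the huge solutions of semidefinite programs can be stored in polynomial space. Theorem 2(b) answers the corresponding question for convex polynomial inequalities. Meiburg [8] obtains an $\mathrm{NP}^{\mathrm{PosSLP}}$ bound for a special class of semidefinite programs that become linear programs over algebraic numbers.

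**Higher Arity.** A plane algebraic curve that is not a line has vanishing curvature at finitely many points at most. In higher dimension the curvature can degenerate along curved sets of positive dimension, in directions that vary from point to point. Thus we cannot treat the degenerate points one by one. Our proof never inverts a Hessian and does not need to locate them.

**Sources of the Ideas.** The analytic center is due to Sonnevend [16]. Our level sets resemble the anisotropic boxes attached to convex hypersurfaces by Bruna, Nagel and Wainger [7]. Describing weighted homogeneity by an Euler vector field is classical in singularity theory [12]. Crossing polynomially many long stretches of a path recalls the linear programming algorithm of Vavasis and Ye [18].

**What Remains Open.** We do not classify constraints with singular boundary. In particular, we do not know whether semidefinite feasibility lies in $\mathrm{NP}^{\mathrm{PosSLP}}$, even with blocks of size three. We do not decide whether the two sides of Theorem 1 differ, which is Cardinal's question. Finally, part (b) uses linear relations with algebraic coefficients, because a hypersurface need not have rational points.

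### 1.5 Proof Overview

**Analytic Center.** We relax each constraint by a doubly exponentially small amount and take a point $x^*$ that maximizes the product of the slacks. Dividing each constraint by its slack gives a map $P$. The gradients of the normalized constraints cancel at $x^*$. If the curvature has one sign, this makes $1+\|P\|$ comparable to a convex function.

**Phases.** We follow the sets on which $\|P\|\le e^\tau$, as $\tau$ decreases from about $T$ to $0$. Up to bounded distortion they are convex, and the logarithm of their volume is concave in $\tau$. This splits the range of $\tau$ into $O(n)$ phases. Within a phase, the sets are boxes with fixed axes that shrink at fixed rates.

**Euler Field.** Deep inside a phase, $P$ is extremely close to weighted homogeneous. So some affine vector field $v$ almost satisfies $DP\cdot v=P$. This equation is linear in $v$, and we can solve it without knowing $x^*$.

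**Long Steps.** Flowing against $v$ for time $t$ multiplies $P$ by about $e^{-t}$. The flow is a matrix exponential, so repeated squaring approximates it. The admissible time is proportional to the distance from the ends of the phase. A phase is therefore crossed in a number of steps that is polynomial in $\log T$ and the dimensions.

## 2 Polynomial Maps with Convex Growth

In this section we prove Theorem 3. Put $D=d!$, $\square=[-1,1]^n$ and $N=n+m+\lceil\log_2\kappa\rceil$. We call a quantity *moderate* if it is at most $2^{N^{O(1)}}$ in absolute value, where the implied constant depends only on $d$. The letter $M$ denotes a moderate number that may change from line to line.

We use one elementary fact throughout. The coefficients of a polynomial of degree at most $d$ are bounded by $M$ times its maximum absolute value on $\square$. In one variable, the same holds with $[0,1]$ in place of $\square$.

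### 2.1 Level Sets and Frames

Write $P(x^*+h)=\sum_{k=0}^dP_k(h)$, with $P_k$ homogeneous of degree $k$. For $\tau\ge0$, define
$$K_\tau=\{h\in\square:\ \|P_k(h)\|\le e^\tau\text{ for }1\le k\le d\}.$$
This set is compact, symmetric, star-shaped, and a neighborhood of $0$. The definition gives
$$K_{\tau'}\subseteq K_\tau\subseteq e^{\tau-\tau'}K_{\tau'}\qquad(0\le\tau'\le\tau),\tag{1}$$
$$\|P(x^*+h)\|\le(\kappa+d\Lambda^d)\,e^\tau\qquad(h\in\Lambda K_\tau,\ \Lambda\ge1).\tag{2}$$
We fix an integer $T^*\le T+N^{O(1)}$ with $K_{T^*}=\square$.

The next lemma is the only place where $\Psi$ is used.

**Lemma 4.** *For all $\tau\ge0$ the following hold.*

*(i) If $C\ge1$, $\|h\|\le3$ and $\|P(x^*+h)\|\le Ce^\tau$, then $h\in CMK_\tau$.*

*(ii) $\operatorname{conv}K_\tau\subseteq MK_\tau$.*

*Proof.* Suppose that $\|h\|\le3$ and $\Psi(x^*+h)\le C'e^\tau$, with $C'\ge1+\kappa$. We have $\Psi(x^*)\le1+\kappa$. By convexity, $\Psi(x^*+sh)\le C'e^\tau$ for all $s\in[0,1]$, and so $\|P(x^*+sh)\|\le\kappa C'e^\tau$ there. The coefficients of this polynomial in $s$ are the $P_k(h)$. Hence $\|P_k(h)\|\le MC'e^\tau$, which gives $h\in MC'K_\tau$.

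For (i), take $C'=C+1+\kappa$. For (ii), inequality (2) gives $\Psi(x^*+h)\le(1+\kappa+d)e^\tau$ on $K_\tau$. By convexity the same bound holds on $\operatorname{conv}K_\tau$. ∎

**Definition (Frame).** A *frame* is an invertible affine map $F(z)=a+Bz$ of $\mathbb R^n$. It *$\Lambda$-fits level $\tau$* if
$$K_\tau\subseteq\Lambda B\square,\qquad B\square\subseteq\Lambda K_\tau,\qquad\|F^{-1}(x^*)\|\le\Lambda .$$
A frame $F$ is *close* to a frame $G$ if $\|G^{-1}(F(z))-z\|\le\frac14$ for all $z\in\square$.

If $G$ $\Lambda$-fits a level and $F$ is close to $G$, then $F$ $O(\Lambda)$-fits that level. The next lemma prevents these losses from accumulating.

**Lemma 5 (Rounding).** *Suppose that $F$ $\Lambda$-fits level $\tau$, and that $G$ $\Lambda$-fits level $\tau$ or $\tau-1$. Then a program of size $(n\log 2\Lambda)^{O(1)}$ computes from $F$ a frame close to $G$.*

*Proof.* By (1), the affine map $\gamma=F^{-1}\circ G$ and its inverse have entries of size $O(\Lambda^3)$. Round the entries of $\gamma$ to $O(\log(2n\Lambda))$ binary places, and call the result $\tilde\gamma$. Then $F\circ\tilde\gamma$ is close to $G$. The program builds the entries of $\tilde\gamma$ from $0$ and $1$ and composes the two maps. ∎

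### 2.2 Phases

**Lemma 6.** *The interval $[0,T^*]$ is a union of at most $2Dn$ closed intervals, called phases, with the following property. For each phase $I$ there are a basis $h_1,\dots,h_n$ and weights $w_j\in\{0,1,\frac12,\dots,\frac1d\}$ such that the frame*
$$G_\tau(y)=x^*+\sum_{j=1}^ne^{w_j\tau}y_jh_j$$
*$M$-fits level $\tau$ for every $\tau\in I$.*

*Proof.* For $h\neq0$, the logarithm of the radius of $K_\tau$ along $h$ is
$$\rho_h(\tau)=\ln\max\{r: rh\in K_\tau\}=\min\Big\{-\ln\|h\|,\ \min_{k:\,P_k(h)\ne0}\frac{\tau-\ln\|P_k(h)\|}{k}\Big\}.$$
For a basis $H=(h_1,\dots,h_n)$, put
$$V_H(\tau)=\ln|\det H|+\sum_j\rho_{h_j}(\tau),\qquad V(\tau)=\ln\operatorname{vol}K_\tau .$$
Then $V_H$ is a minimum of finitely many affine functions with slopes in $\Sigma=\{0,\frac1D,\frac2D,\dots,n\}$. There is a number $A=N^{O(1)}$ with the following two properties.

1. Any $n$ vectors in $K_\tau$ have determinant at most $e^{V(\tau)+A}$ in absolute value. In particular, $V_H\le V+A$ for every basis $H$.
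2. For any two levels, there is a basis $H$ with $V_H\ge V-A$ at both.

The first property holds because the vectors and their negatives span a cross-polytope inside $\operatorname{conv}K_\tau\subseteq MK_\tau$. For the second, John's theorem gives a centered ellipsoid $E$ with $E\subseteq\operatorname{conv}K_\tau\subseteq\sqrt n\,E$ at each of the two levels. Let $H$ diagonalize both quadratic forms. By Lemma 4(ii), the radius of $K_\tau$ along each $h_j$ is at least $1/M$ times that of $E$. Comparing volumes gives the claim.

*Splitting the range.* For $\sigma\in\Sigma$, let $t_\sigma$ maximize $V(\tau)-\sigma\tau$ on $[0,T^*]$. The line
$$\ell_\sigma(\tau)=V(t_\sigma)+\sigma(\tau-t_\sigma)$$
lies above $V$. The points $t_\sigma$ are nonincreasing in $\sigma$. By (1), we may take $t_n=0$ and $t_0=T^*$. So the intervals $[t_\sigma,t_{\sigma'}]$ with $\sigma'=\sigma-1/D$ cover $[0,T^*]$.

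Fix such an interval, and choose $H$ for its endpoints by property 2. Let $\ell$ be one of the affine functions whose minimum is $V_H$. It is at least $V-A$ at both endpoints. If its slope is at least $\sigma$, then $\ell\ge\ell_\sigma-A$ on the interval. Otherwise its slope is at most $\sigma'$, and $\ell\ge\ell_{\sigma'}-A$ on the interval. With $g=\min(\ell_\sigma,\ell_{\sigma'})$, we obtain
$$g-A\le V_H\le V+A\le g+A.\tag{3}$$
Cut the interval into at most two parts on which $g$ is affine. These parts are the phases.

*The weights.* On a phase, (3) shows that $V_H$ exceeds its chord by at most $2A$. Each $\rho=\rho_{h_j}$ is concave, so it exceeds its own chord by at most $2A$ as well. If $s$ is the slope of that chord, then $\int|\rho'-s|\le4A$.

Let $w_j$ be an element of $\{0,1,\frac12,\dots,\frac1d\}$ nearest to $s$. Since $\rho'$ takes its values in this set, $|\rho'-w_j|\le2|\rho'-s|$. After rescaling $h_j$, which does not change $V_H$, we therefore have
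$$|\rho_{h_j}(\tau)-w_j\tau|\le8A\qquad\text{throughout the phase.}$$

*Fitting.* The vectors $b_j=e^{w_j\tau}h_j$ lie in $e^{8A}K_\tau$. By Lemma 4(ii), the parallelepiped $\{\sum_j y_jb_j:y\in\square\}$ lies in $MK_\tau$.

Conversely, (3) gives $|\det(b_1,\dots,b_n)|\ge e^{V(\tau)}/M$. Let $h=\sum_jy_jb_j\in K_\tau$. Replacing $b_j$ by $h$ multiplies the determinant by $y_j$. Property 1 then shows that $y_j$ is moderate. ∎

### 2.3 Long Steps

**Lemma 7.** *There is a constant $c$, depending only on $d$, with the following property. Let $\tau$ lie in a phase $I$, at distance $\Delta$ from the nearer endpoint. Let $t$ be an integer with $1\le t\le\Delta/N^c$, and let $F$ be close to $G_\tau$. Then a program of size $(N\log T)^{O(1)}$ computes, from $F$ and the coefficients of $P$, a frame that $M$-fits level $\tau-t$.*

*Proof.* Write $F(z)=a+Bz$. Let $\lambda$ be a power of two within a factor $2$ of $e^{-\tau}$, and put $\hat P=\lambda\,P\circ F$. By (2), $\hat P$ has moderate coefficients.

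For an affine vector field $v$, let $r(v)$ be the list of all coefficients of the two polynomial maps
$$D\hat P(z)\,v(z)-\hat P(z)\qquad\text{and}\qquad Bv(z).$$
Here $D\hat P$ is the Jacobian matrix. The first map is the error in Euler's identity. The second is the speed of $v$ in the original coordinates.

*Step 1: Some field has a tiny residual.* For every $\tau'\in I$, the map $e^{-\tau'}P\circ G_{\tau'}$ has moderate coefficients, by (2). Its coefficient of $y^\alpha$ has the form
$$c_\alpha\,e^{(\langle w,\alpha\rangle-1)\tau'},$$
where $c_\alpha$ does not depend on $\tau'$. The number $\langle w,\alpha\rangle$ is a multiple of $1/D$. If $\langle w,\alpha\rangle\ne1$, we compare with the appropriate endpoint of $I$ and find that this coefficient is at most $Me^{-\Delta/D}$ at $\tau'=\tau$.

Similarly, $e^{w_j\tau'}h_j\in M\square$ for all $\tau'\in I$. So $\|e^{w_j\tau}h_j\|\le Me^{-\Delta/D}$ whenever $w_j>0$.

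Consider the field $y\mapsto(w_1y_1,\dots,w_ny_n)$. Differentiating along it multiplies $y^\alpha$ by $\langle w,\alpha\rangle$. Thus the terms with $\langle w,\alpha\rangle=1$ satisfy Euler's identity exactly, and all other terms are tiny. The speed of the field is $\sum_j w_jy_je^{w_j\tau}h_j$, which is tiny as well.

Pull this field back through $G_\tau^{-1}\circ F$, which is near the identity. We obtain an affine field $v^\circ$ with coefficients of absolute value at most $2$, and
$$\|r(v^\circ)\|_2\le\eta$$
for a power of two $\eta$ with $e^{-\Delta/D}\le\eta\le Me^{-\Delta/D}$.

*Step 2: We compute such a field.* The vector $r(v)$ is an affine function of the $n(n+1)$ coefficients of $v$. Since $d$ is fixed, this function is computed from $F$ and $P$ with polynomially many operations. Let $v$ minimize
$$\eta^{-2}\|r(v)\|_2^2+\|v\|_2^2 .$$
This amounts to solving a positive definite linear system, which Gaussian elimination does without branching. Comparison with $v^\circ$ gives $\|v\|_2\le3n$ and $\|r(v)\|_2\le3n\eta$.

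In homogeneous coordinates, $v$ is an $(n+1)\times(n+1)$ matrix $Y$ with last row zero. Its operator norm is at most $\mu=6n^2$.

*Step 3: The flow rescales $P$.* Let $\varphi_s=\exp(-sY)$ be the flow of $-v$. Suppose that $z$ is moderate and $|s|\le t$. Then $\|\varphi_s(z)\|\le Me^{\mu t}$. At $\varphi_s(z)$, both residual maps therefore have norm at most
$$Me^{d\mu t}e^{-\Delta/D}\le e^{-4t}.$$
The last inequality holds if $c$ is large enough. We will use it for two moderate bounds on $z$, neither of which depends on $c$.

The derivative of $e^s\hat P(\varphi_s(z))$ with respect to $s$ is $e^s(\hat P-D\hat P\,v)(\varphi_s(z))$. The derivative of $F(\varphi_s(z))$ is $-Bv(\varphi_s(z))$. Integrating gives
$$\|e^s\hat P(\varphi_s(z))-\hat P(z)\|\le e^{-t},\qquad\|F(\varphi_s(z))-F(z)\|\le1.\tag{4}$$

*Step 4: The frame $F'=F\circ\varphi_t$ fits level $\tau-t$.* Let $B'$ be the linear part of $F'$.

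Take $h\in K_{\tau-t}\subseteq K_\tau$. Then $z=F^{-1}(x^*+h)$ is moderate, and $\|\hat P(z)\|\le2(\kappa+d)e^{-t}$ by (2). Put $x'=F(\varphi_{-t}(z))$. Applying (4) with $s=-t$ gives
$$\|P(x')\|\le Me^\tau\qquad\text{and}\qquad\|x'-x^*\|\le2 .$$
By Lemma 4(i), $x'-x^*\in MK_\tau$. Hence
$$F'^{-1}(x^*+h)=\varphi_{-t}(z)=F^{-1}(x')$$
is moderate. The case $h=0$ shows that $z^*=F'^{-1}(x^*)$ is moderate. Subtracting $z^*$ gives $K_{\tau-t}\subseteq MB'\square$.

Conversely, let $y\in\square$. Then $x^*+B'y=F(\varphi_t(z^*+y))$. Applying (4) with $s=t$ at the moderate points $z^*+y$ and $z^*$ gives
$$\|P(x^*+B'y)\|\le Me^{\tau-t}\qquad\text{and}\qquad\|B'y\|\le\|By\|+2\le M .$$
The first bound also holds for $sy$ with $s\in[0,1]$. So $\|P_k(B'y)\|\le Me^{\tau-t}$ for all $k$. It follows that $B'\square\subseteq MK_{\tau-t}$.

*Step 5: We approximate the flow.* Let $J$ be the smallest power of two with $J\ge100\mu^2t$. Repeated squaring computes $(\mathrm{Id}-Y/J)^{Jt}$ with $O(\log(Jt))$ matrix products. Power series in $Y$ commute, so
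$$(\mathrm{Id}-Y/J)^{Jt}=\exp(-tY)\exp(Z),\qquad Z=Jt\ln(\mathrm{Id}-Y/J)+tY .$$
The matrix $Z$ has last row zero, and $\|Z\|\le t\mu^2/J\le1/100$. Hence $F\circ(\mathrm{Id}-Y/J)^{Jt}$ is close to $F'$, and it $M$-fits level $\tau-t$.

Finally, the constants $\lambda$ and $\eta$ have programs of size $O(\log(NT))$. ∎

### 2.4 Proof of Theorem 3

We maintain an integer level $\tau$, a phase containing it, and a program for a frame close to $G_\tau$. The identity $2$-fits level $T^*$, so Lemma 5 lets us start at $\tau=T^*$.

Let $\Delta$ be the distance from $\tau$ to the nearer endpoint of its phase.

- If $\Delta\ge N^c$, we apply Lemma 7 with $t=\lfloor\Delta/N^c\rfloor$. Lemma 5 then gives a frame close to $G_{\tau-t}$.
- If $\Delta<N^c$, we pass to level $\tau-1$ by Lemma 5 alone, changing the phase if necessary.

Each phase has $O(N^c)$ steps of the second kind. In the upper half of a phase, a step of the first kind multiplies the distance to the upper endpoint by at least $1+\frac12N^{-c}$. In the lower half, it multiplies the distance to the lower endpoint by at most $1-\frac12N^{-c}$. So each phase has $O(N^c\log T^*)$ such steps. Every step appends $(N\log T)^{O(1)}$ operations to the program, and there are $O(n)$ phases.

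At the end we have a frame $F$ that $M$-fits level $0$. Round the moderate vector $F^{-1}(x^*)$ to $N^{O(1)}$ binary places and apply $F$. This yields a point $x$ with $x-x^*\in\frac1{d\kappa}K_0$. Therefore
$$\|P(x)-P(x^*)\|\le\sum_{k=1}^d(d\kappa)^{-k}\le\frac1\kappa .\qquad∎$$

## 3 Proof of the CCSP Theorems

### 3.1 Approximate Solutions

We use two bounds from real algebraic geometry, for quantifier-free formulas of length $L$. A satisfiable formula has a solution of norm at most $2^{2^{L^{O(1)}}}$ [3]. Two disjoint compact sets defined by such formulas have distance at least $2^{-2^{L^{O(1)}}}$ [14, Corollary 3.4].

Let $\Phi$ be a formula of length $L$, built with $\wedge$ and $\vee$ from inequalities $p_i\ge0$ of degree at most $d$. The coefficients may lie in a fixed real number field. Let $\Phi_\varepsilon$ be the formula obtained by replacing each $p_i\ge0$ with $p_i\ge-\varepsilon$. The following lemma is a variant of the one in [9, Section 3.1].

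**Lemma 8.** *There are integers $a,b=L^{O(1)}$, computable from $L$, such that $R=2^{2^a}$ and $\varepsilon=2^{-2^b}$ have the following properties.*

*(i) If $\Phi$ is satisfiable, then it has a solution with $\|x\|\le R$.*

*(ii) If $\Phi_\varepsilon$ has a solution with $\|x\|\le3R$, then $\Phi$ is satisfiable.*

*Proof.* A generator of the number field can be introduced as an extra variable, fixed by a short formula. The same holds for $R$, by repeated squaring. Part (i) is now the first bound. For (ii), suppose that $\Phi$ is unsatisfiable. Then the compact sets
$$\{(x,\eta):\|x\|\le3R,\ 0\le\eta\le1,\ \Phi_\eta(x)\}\qquad\text{and}\qquad\{(x,0):\|x\|\le3R\}$$
are disjoint. Choose $\varepsilon$ below the second bound. ∎

**The verifier.** Guess a program of polynomial size, which may use the generator of the number field as an input. Check that it never divides by zero, and that its output $x$ satisfies $\|x\|\le3R$ and $\Phi_\varepsilon(x)$.

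By [2], this is an $\mathrm{NP}^{\mathrm{PosSLP}}$ computation. By Lemma 8(ii), it never accepts an unsatisfiable formula. It remains to show that a suitable program exists when $\Phi$ is satisfiable.

### 3.2 Constraints of One Curvature

**Proposition 9.** *Fix $d$, and let $\kappa,T\ge2$. Let $p_1,\dots,p_m$ be polynomials in $n$ variables, of degree at most $d$, with coefficients of absolute value at most $2^T$. Suppose that on $[-5,5]^n$ we have*
$$p_i=u_ig_i,\qquad 1/\kappa\le u_i\le\kappa,$$
*where the $g_i$ are continuously differentiable and are all convex or all concave. Suppose that some $y^\circ\in[-1,1]^n$ satisfies $g_i(y^\circ)\ge2^{-T}$ for all $i$.*

*Then a program of size polynomial in $n$, $m$, $\log\kappa$ and $\log T$ computes, from the coefficients of the $p_i$, a point $y\in(-2,2)^n$ with $p_i(y)>0$ for all $i$.*

*Proof.* Add the $2n$ linear functions $2\pm y_j$ to both lists, and let $m$ denote the new length. Let $y^*$ maximize $\prod_ig_i$ on the compact set $\{y\in[-2,2]^n: g_i(y)\ge0\text{ for all }i\}$.

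The maximum is at least $2^{-mT}$. So all the slacks $s_i=g_i(y^*)$ are positive, the point $y^*$ is interior, and
$$\sum_i\frac{\nabla g_i(y^*)}{s_i}=0.\tag{5}$$
On the cube, each $|g_i|\le\kappa|p_i|$ is at most $2^{T+(n\log\kappa)^{O(1)}}$. The lower bound on the product therefore gives $|\log s_i|\le(Tmn\log\kappa)^{O(1)}$.

Put $f_i=\pm g_i/s_i$, with a common sign chosen so that all $f_i$ are convex. By (5), the convex function $\sum_if_i$ is minimal at $y^*$, where its value is $\pm m$. Hence $\sum_if_i\ge-m$ on $[-5,5]^n$.

Let $\Psi_0=\max(1,f_1,\dots,f_m)$, which is convex. For each $i$ we have
$$f_i\ge-m-(m-1)\Psi_0\ge-2m\Psi_0 .$$
Consequently
$$\frac1{2m}\max_i|f_i|\le\Psi_0\le1+\max_i|f_i|.\tag{6}$$

Let $\tilde s_i\in[s_i,2s_i]$ be a power of two. It has a short program. Define $P=(p_1/\tilde s_1,\dots,p_m/\tilde s_m)$. The absolute value of the $i$-th component lies between $|f_i|/(2\kappa)$ and $\kappa|f_i|$. By (6), the convex function $\Psi=\Psi_0/(2\kappa)$ satisfies
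$$\Psi\le1+\|P\|\le6m\kappa^2\,\Psi\qquad\text{on }[-5,5]^n\supseteq y^*+[-3,3]^n .$$
Each component of $P(y^*)$ lies in $[1/(2\kappa),\kappa]$. Theorem 3, with $6m\kappa^2$ in place of $\kappa$, gives a program for a point $y$ with $\|P(y)-P(y^*)\|<1/(2\kappa)$. All components of $P(y)$ are then positive, including those that come from $2\pm y_j$. ∎

### 3.3 Convex and Concave Polynomials

*Proof of Theorem 2.* For (a), let $x^\circ$ be a solution with $\|x^\circ\|\le R$. Keep only the inequalities that $x^\circ$ satisfies. The polynomials $p_i(Ry)+\varepsilon$ are all convex or all concave, and they are at least $\varepsilon$ at $y^\circ=x^\circ/R$. Their coefficients have short programs.

Apply Proposition 9 with $u_i=1$ and $T=2^{L^{O(1)}}$. It gives a program of polynomial size for a point $x=Ry$ with $\|x\|\le2R$ and $\Phi_\varepsilon(x)$. The verifier accepts this program.

For (b), apply the first bound of Section 3.1 to the system $z_i^2\,p_i(x)=1$, with new variables $z_i$. This gives $R=2^{2^{L^{O(1)}}}$ and a point $x^\circ$ with $\|x^\circ\|\le R$ and $p_i(x^\circ)\ge R^{-2}$ for all $i$. Apply Proposition 9 to the polynomials $p_i(Ry)$. Their coefficients are rational, so the output is rational. ∎

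### 3.4 Smooth Constraints

A smooth constraint without concave directions need not be given by a concave polynomial. Locally, however, the polynomial is comparable to a concave function.

**Lemma 10.** *Let $(p,U)$ be a smooth constraint of arity $k$ without concave directions, and let $Q\subseteq U$ be a compact box. There are constants $\delta\in(0,1]\cap\mathbb Q$ and $\kappa\ge2$ with the following property. For every $a\in Q$ with $p(a)\ge0$, one of two statements holds on the cube $a+[-7\delta,7\delta]^k$.*

*(i) $p>0$.*

*(ii) $p=ug$, where $1/\kappa\le u\le\kappa$ and $g$ is smooth and concave. Moreover, there is a signed unit coordinate vector $e$ with $g(x+se)=g(x)+s$.*

*If instead there are no convex directions, the same holds with $g$ convex.*

*Proof.* By compactness and the Lebesgue number lemma, it suffices to find an open box around each such $a$ on which (i) or (ii) holds. This is clear if $p(a)>0$.

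Let $p(a)=0$, and choose $l$ with $\partial_lp(a)\ne0$. By the implicit function theorem, on a small box in $U$ the zero set of $p$ is a graph $x_l=\psi(x')$ over the remaining coordinates. Put
$$g=\pm(x_l-\psi(x')),$$
with the sign of $\partial_lp(a)$. Then $p=ug$, where $u$ is the average of $|\partial_lp|$ over the segment from $(x',\psi(x'))$ to $x$. On a small enough box, $u$ is smooth and lies between two positive constants.

At a zero of $p$, every tangent vector $h$ satisfies
$$h^{\mathsf T}\nabla^2p\,h=u\;h^{\mathsf T}\nabla^2g\,h .$$
The expression $h^{\mathsf T}\nabla^2g(x)h$ depends only on $x'$ and $h'$. Every pair $(x',h')$ comes from a zero and a tangent vector. So $\nabla^2g$ is semidefinite on the whole box, with the required sign. ∎

*Proof of Theorem 1(a).* Choose $\delta$ and $\kappa$ that work for all curved relations of $\Gamma$. The functions $g$ from Lemma 10 can be taken all concave or all convex. An instance of $\mathrm{CSP}(\Gamma)$ is a formula $\Phi$ as in Section 3.1. Let $x^\circ$ be a solution with $\|x^\circ\|\le R$.

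*Rescaling.* If $x_j$ occurs in a curved relation, substitute $x_j=c_j+\delta y_j$, where $c_j$ is a multiple of $\delta$ nearest to $x_j^\circ$. There are only finitely many possible values of $c_j$, since the boxes are bounded. For every other variable, substitute $x_j=Ry_j$. Then $x^\circ$ corresponds to a point $y^\circ\in[-1,1]^n$. As $y$ ranges over $[-5,5]^n$, each variable of a curved relation stays within $6\delta$ of its value in $x^\circ$.

*Relaxing.* Let $C\ge1$ be an integer that is a Lipschitz constant for the polynomials of $\Gamma$ on all the cubes in Lemma 10. Put $\varepsilon'=\delta\varepsilon/C$. We form the following list of polynomials in $y$.

- For each linear inequality $\ell\ge0$ of $\Phi$ that $x^\circ$ satisfies, we take $\ell+\varepsilon'$. This includes the inequalities that define the boxes $Q$.
- For each curved constraint on a tuple $x_J$ of variables, we apply Lemma 10 at $x^\circ_J$. In case (i) we take nothing. In case (ii) we take
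$$p(x_J+\varepsilon'e)=u(x_J+\varepsilon'e)\cdot\big(g(x_J)+\varepsilon'\big).$$

The tuple $x_J$ is an affine function of $y$, even if it repeats a variable. So the functions $\ell+\varepsilon'$ and $g(x_J)+\varepsilon'$ are all concave or all convex in $y$. Each of them is at least $\varepsilon'$ at $y^\circ$. Proposition 9 applies with $T=2^{L^{O(1)}}$. It gives a program of polynomial size for a point $y\in(-2,2)^n$ at which all listed polynomials are positive.

*Checking.* The corresponding point $x$ has $\|x\|\le3R$. The chosen linear inequalities hold up to $\varepsilon'\le\varepsilon$. A curved constraint of case (i) has $p(x_J)>0$, since $x_J$ lies in its cube. One of case (ii) has $p(x_J)\ge-C\varepsilon'\ge-\varepsilon$. Thus $\Phi_\varepsilon(x)$ holds, and the verifier accepts. ∎

### 3.5 Constraints of Both Curvatures

We use the explicit form of the hardness theorem of Miltzow and Schmiermann.

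**Theorem 11 ([9, Section 3.3]).** *Let $f,g$ be three times differentiable near $0$, with $f(0)=g(0)=0$. Suppose that their first and second derivatives at $0$ are rational, and that $f''(0),g''(0)>0$. Let $\delta>0$ be rational. Then it is $\exists\mathbb R$-hard to decide conjunctions of the constraints*
$$x+y=z,\qquad x\ge0,\qquad x=\delta,\qquad y\ge f(x),\qquad y\le g(x),$$
*even under the promise that all solutions lie in $[-\delta,\delta]^n$. The last two constraints count as true when $x$ is outside the domain of the function.*

*Proof of Theorem 1(b).* Membership in $\exists\mathbb R$ is immediate, because real algebraic numbers are definable.

Let $h$ be a convex direction of $(p,U)$ at $a$, scaled so that $h^{\mathsf T}\nabla^2p(a)h=-2$. Choose a rational box $Q\subseteq U$ with $a$ in its interior. The conditions on $(a,h)$ form a system over $\mathbb Q$, so we may take $a$ and $h$ to be real algebraic. Put $\nu=\nabla p(a)/\|\nabla p(a)\|_2^2$. Then
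$$p(a+xh+y\nu)=y-x^2+O(|xy|+y^2+|x|^3).$$
By the implicit function theorem, near the origin this expression is nonnegative exactly when $y\ge f(x)$. Here $f$ is analytic, with $f(0)=f'(0)=0$ and $f''(0)=2$.

In the same way, a concave direction gives $\tilde p,\tilde Q,\tilde a,\tilde h,\tilde\nu$ such that $\tilde p(\tilde a+x\tilde h-y\tilde\nu)\ge0$ is locally equivalent to $y\le g(x)$. Again $g(0)=g'(0)=0$ and $g''(0)=2$.

Choose a rational $\delta>0$ so small that both equivalences hold on $[-\delta,\delta]^2$, and that the two affine maps send this square into $Q$ and $\tilde Q$. Let $\Gamma$ consist of the two curved relations, the graphs of the two affine maps, and the relations $x+y=z$, $x\ge0$, $x=\delta$ and $|x|\le\delta$.

Take an instance from Theorem 11, and add $|x|\le\delta$ for each of its variables. By the promise, this does not change its solutions. Replace each constraint $y\ge f(x)$ by
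$$z=a+xh+y\nu,\qquad z\in Q,\qquad p(z)\ge0,$$
with a new tuple of variables $z$. Treat each constraint $y\le g(x)$ in the same way. The result is an equisatisfiable instance of $\mathrm{CSP}(\Gamma)$. ∎

## References

1. M. Abrahamsen, T. Miltzow and N. Seiferth. Framework for $\exists\mathbb R$-completeness of two-dimensional packing problems. *FOCS 2020*, 1014–1021.
2. E. Allender, P. Bürgisser, J. Kjeldgaard-Pedersen and P. B. Miltersen. On the complexity of numerical analysis. *SIAM J. Comput.* 38 (2009), 1987–2006.
3. S. Basu and M.-F. Roy. Bounding the radii of balls meeting every connected component of semi-algebraic sets. *J. Symbolic Comput.* 45 (2010), 1270–1279.
4. D. Bienstock, A. Del Pia and R. Hildebrand. Complexity, exactness, and rationality in polynomial optimization. *Math. Program.* 197 (2023), 661–692.
5. M. Bodirsky, P. Jonsson and T. von Oertzen. Essential convexity and complexity of semi-algebraic constraints. *Log. Methods Comput. Sci.* 8(4), 2012.
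6. P. Jonsson and J. Thapper. Constraint satisfaction and semilinear expansions of addition over the rationals and the reals. *J. Comput. Syst. Sci.* 82 (2016), 912–928.
7. J. Bruna, A. Nagel and S. Wainger. Convex hypersurfaces and Fourier transforms. *Ann. of Math.* 127 (1988), 333–365.
8. A. Meiburg. $\exists\mathbb R\subseteq\mathsf{CH}$. arXiv:2610.10514, 2026.
9. T. Miltzow and R. F. Schmiermann. On classifying continuous constraint satisfaction problems. *TheoretiCS* 3 (2024), Article 10. Preliminary version in FOCS 2021.
10. OpenAI. Existential–universal real sentences in the counting hierarchy. Preprint, 2026.
11. G. Pataki and A. Touzov. How do exponential size solutions arise in semidefinite programming? *SIAM J. Optim.* 34 (2024), 977–1005.
12. K. Saito. Quasihomogene isolierte Singularitäten von Hyperflächen. *Invent. Math.* 14 (1971), 123–142.
13. M. Schaefer, J. Cardinal and T. Miltzow. The existential theory of the reals as a complexity class: a compendium. arXiv:2407.18006, 2024.
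14. M. Schaefer and D. Štefankovič. Fixed points, Nash equilibria, and the existential theory of the reals. *Theory Comput. Syst.* 60 (2017), 172–193.
15. L. Slot, D. Steurer and M. Wiedmer. Hesse's redemption: efficient convex polynomial programming. arXiv:2511.03440, 2025.
16. G. Sonnevend. An "analytical centre" for polyhedrons and new classes of global algorithms for linear (smooth, convex) programming. In *System Modelling and Optimization*, Springer, 1986, 866–875.
17. S. P. Tarasov and M. N. Vyalyi. Semidefinite programming and arithmetic circuit evaluation. *Discrete Appl. Math.* 156 (2008), 2070–2078.
18. S. A. Vavasis and Y. Ye. A primal-dual interior point method whose running time depends only on the constraint matrix. *Math. Program.* 74 (1996), 79–120.
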